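\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\def\C{\mathbb C}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\d{\mathrm d}
\def\m{\mathsf m}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title{Quantum walks with an anisotropic coin:\\
spectral theory from an elementary inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Richard, Suzuki and Tiedra de
Aldecoa on the evolution operator $U$ of a one-dimensional quantum walk whose coin has
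a limit at each end of the lattice. These theorems describe the essential spectrum,
the locally $U$-smooth operators and the eigenvalues, and they exclude singular
continuous spectrum. The proof rests on the inequality
$\|u\|_\infty^2\le c\,\|u\|\,\|(U-z)u\|$, which holds for $z$ on the unit circle away
from thresholds and eigenvalues. It needs no conjugate operator, no Jost solution and
no limiting absorption principle. Degenerate coins are allowed, and the convergence of
the coin only has to be summable.
\end{abstract}

%--------------------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------------------

A discrete-time quantum walk on $\Z$ is generated by a unitary operator $U=SC$, the
product of a shift $S$ and of a coin $C$ acting at each site as a unitary $2\times2$
matrix $C(x)$ \cite{ABNVW01,Mey96}. Coins with different limits $C_\ell$ at $-\infty$
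and $C_{\rm r}$ at $+\infty$ are called anisotropic. They model an interface between
two media, as in the study of topological phases \cite{Kit12}. The description of such
a walk at large times, and in particular its weak limit theorem \cite{RST2,Suz16},
starts from the spectral analysis of $U$.

This analysis was carried out by Richard, Suzuki and Tiedra de Aldecoa \cite{RST1} for
coins converging at a rate $|x|^{-1-\varepsilon}$, after Asch, Bourget and Joye
\cite{ABJ15} had treated the case of a single limit. In \cite{RST1}, the essential
spectrum is computed with crossed product $C^*$-algebras. The other results come from
Mourre theory for unitary operators \cite{FRT13}, extended to two Hilbert spaces. This
requires constructing a conjugate operator, proving its self-adjointness, and
estimating iterated commutators by pseudodifferential calculus.

Other methods have since been applied to parts of the problem. Tanaka \cite{Tan20}
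obtains the essential spectrum from Toeplitz operators. Maeda, Sasaki, Segawa, Suzuki
and Suzuki \cite{MSSSS18} exclude singular continuous spectrum for summable
perturbations of one constant coin, and Maeda, Suzuki and Wada \cite{MSW20} do so for
coins of bounded variation whose two limiting walks have the same spectrum. Both works
construct Jost solutions, express the resolvent in terms of them, and take its
boundary values. Both assume that the diagonal entries of $C(x)$ never vanish and that
the limiting coins are neither diagonal nor off-diagonal, so they do not cover all the
walks of \cite{RST1}. Morioka \cite{Mor18} proves a limiting absorption principle by
Fourier analysis for a single limiting coin. Bourget, Moreno, Sadel and Taarabt
\cite{BMST24} derive absolute continuity on a half-line from bounds on transfer
matrices, through a formula of Carmona type.

In this paper, we recover the three main theorems of \cite{RST1} in full generality by
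a direct argument. Its model is the inequality
$\|u\|_{L^\infty}^2\le2\|u\|_{L^2}\|u'\|_{L^2}$ on the real line, which is proved by
integrating the derivative of $|u|^2$. We show in much the same way that
\begin{equation}\label{eq_main}
\|u\|_\infty^2\le c\,\|u\|\,\|(U-z)u\|
\end{equation}
for all square-summable $u$, and all $z$ in a compact subset of the unit circle free
of thresholds and eigenvalues. When \eqref{eq_main} is applied to a vector with
spectral support in a short arc, it shows at once that spectral measures have bounded
densities. The spectral parameter thus never leaves the unit circle, and no solution
of the eigenvalue equation has to be constructed. Apart from the Fourier transform, we
use only the spectral theorem and Weyl's criterion.

The ingredients have well-known precedents. The transfer matrix and the variables in
which we write it are those of \cite{MSSSS18}. The link between bounded transfer
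matrices and absolute continuity is classical \cite{Sim96}. Estimating a pointwise
energy through its increments is a standard device, used for instance by Datchev and
Shapiro \cite{DS19} for resolvent bounds on the line. Lemma \ref{lemma_smooth} is a
form of Kato's characterisation of smooth operators by spectral projections
\cite{Kat66,Kat68}, and the proof by contradiction of Proposition \ref{prop_main}
follows a familiar pattern of stationary scattering theory \cite{Agm75}. Our
contribution is to combine them through \eqref{eq_main}. The argument is specific to
one dimension, and it does not replace the abstract commutator theory of \cite{RST1}.

Section \ref{Sec_model} contains the model and the three theorems. Section
\ref{Sec_unitary} explains what \eqref{eq_main} implies for an arbitrary unitary
operator. Section \ref{Sec_walks} is devoted to the walk: we treat constant coins in
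Subsection \ref{Sec_constant}, pass to $U$ and find its essential spectrum in
Subsection \ref{Sec_estimates}, and prove \eqref{eq_main} and the two remaining
theorems in Subsection \ref{Sec_spectrum}.

%--------------------------------------------------------------------------------------
\section{Model and main results}\label{Sec_model}
%--------------------------------------------------------------------------------------

We work in $\H:=\ell^2(\Z,\C^2)$, with norm $\|\cdot\|$ and scalar product linear in
the second argument. We write $|\cdot|$ for the Euclidean norm on $\C^2$ and for the
associated norm on matrices, and we set $\|u\|_\infty:=\sup_x|u(x)|\le\|u\|$. Given
unitary $2\times2$ matrices $C(x)$, $x\in\Z$, the evolution operator is $U:=SC$, where
$$
(Su)(x):=\begin{pmatrix}u^{(0)}(x+1)\\u^{(1)}(x-1)\end{pmatrix}
\quad\hbox{and}\quad
(Cu)(x):=C(x)u(x).
$$
The following condition is in force throughout. It is weaker than the bound
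$O(|x|^{-1-\varepsilon})$ of \cite[Assumption~2.1]{RST1}.

\begin{Assumption}[Summable convergence]\label{ass_sum}
For some unitary matrices $C_\ell$ and $C_{\rm r}$,
$$
\sum_{x<0}|C(x)-C_\ell|+\sum_{x>0}|C(x)-C_{\rm r}|<\infty.
$$
\end{Assumption}

We set $U_\star:=SC_\star$ for $\star\in\{\ell,{\rm r}\}$. The thresholds of $U$ are
the points of
$$
\tau(U):=\partial\sigma(U_\ell)\cup\partial\sigma(U_{\rm r}),
$$
with boundaries taken in the unit circle $\T$. There are at most eight of them, by
Lemma \ref{lemma_free}. We denote by $E$ the spectral measure of $U$, by
$\sigma_{\rm p}(U)$ its set of eigenvalues, and we put
$$
\Omega:=\T\setminus\big(\tau(U)\cup\sigma_{\rm p}(U)\big).
$$
A bounded operator $T$ from $\H$ to a Hilbert space $\G$ is locally $U$-smooth on an
open set $\Theta\subset\T$ if, for each compact $K\subset\Theta$, the sum
$\sum_{n\in\Z}\|TU^nE(K)\varphi\|_\G^2$ is bounded by a constant times $\|\varphi\|^2$
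for all $\varphi\in\H$. Finally, $\langle Q\rangle$ is the operator of multiplication
by $(1+x^2)^{1/2}$.

\begin{Theorem}[Essential spectrum]\label{thm_essential}
The set $\sigma_{\rm ess}(U)$ is the union of $\sigma(U_\ell)$ and
$\sigma(U_{\rm r})$.
\end{Theorem}

\begin{Theorem}[Smooth operators]\label{thm_smooth}
The set $\Omega$ is open, and for each compact $K\subset\Omega$ there is a constant
$c_K$ such that
\begin{equation}\label{eq_smooth}
\sup_{x\in\Z}\,\sum_{n\in\Z}\big|\big(U^nE(K)\varphi\big)(x)\big|^2
\le c_K\|\varphi\|^2,\quad\varphi\in\H.
\end{equation}
Consequently, if $T:\H\to\G$ satisfies
$\|T\varphi\|_\G\le{\rm Const.}\,\|\langle Q\rangle^{-s}\varphi\|$ for some $s>1/2$ and
all $\varphi\in\H$, then $T$ is locally $U$-smooth on $\Omega$.
\end{Theorem}

\begin{Theorem}[Eigenvalues and singular continuous spectrum]\label{thm_spectrum}
A closed subset of $\T$ disjoint from $\tau(U)$ contains only finitely many eigenvalues
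of $U$, counted with multiplicity. The singular continuous spectrum of $U$ is empty.
\end{Theorem}

These statements contain Theorems 2.2, 2.3 and 2.4 of \cite{RST1}. Indeed, the
condition on $T$ means that $T$ extends continuously to the space denoted there by
$\mathcal D(\langle Q\rangle^{-s})$, and the sets on which smoothness is asserted
there are subsets of $\Omega$.

At this level of generality, eigenvalues can be embedded in the essential spectrum away
from thresholds. For example, take
$C(0)=C(1)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $C(x)=1$
elsewhere. Then $\sigma_{\rm ess}(U)=\T$ and $\tau(U)=\varnothing$, while $U$ exchanges
two vectors of the canonical basis and so has the eigenvalues $\pm1$.

%--------------------------------------------------------------------------------------
\section{A smoothness criterion for unitary operators}\label{Sec_unitary}
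%--------------------------------------------------------------------------------------

In this section only, $U$ is any unitary operator in $\H$. We write $\H_{\rm ac}(U)$
for its absolutely continuous subspace and $\m$ for the arc length measure on $\T$.

\begin{Lemma}[Smoothness criterion]\label{lemma_smooth}
Let $K\subset\T$ be compact, and suppose that \eqref{eq_main} holds with one constant
$c$ for all $z\in K$ and $u\in\H$. Then $E(K)\H\subset\H_{\rm ac}(U)$, and
\eqref{eq_smooth} holds with $c_K=4\pi c$.
\end{Lemma}

\begin{proof}
Let $\delta$ be a vector of the canonical basis of $\H$, and let $\mu$ be the spectral
measure of $E(K)\delta$. Take an arc $J$ meeting $K$, a point $z\in J\cap K$, and set
$u:=E(J\cap K)\delta$. Then
$$
\mu(J)=\|u\|^2=\langle\delta,u\rangle\le\|u\|_\infty
\quad\hbox{and}\quad
\|(U-z)u\|\le\m(J)\|u\|.
$$
So \eqref{eq_main} gives $\mu(J)^2\le c\,\m(J)\mu(J)$, that is, $\mu(J)\le c\,\m(J)$.
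This bound is trivial for arcs not meeting $K$, and it extends to Borel sets by covering
them with arcs. Hence $E(K)\delta\in\H_{\rm ac}(U)$ for every $\delta$, which proves
the first claim.

For $\varphi\in\H$ and any finitely supported sequence $(\alpha_n)$, the bound
$\mu\le c\,\m$ yields
\begin{align*}
\Big|\sum_n\overline{\alpha_n}\,\big\langle\delta,U^nE(K)\varphi\big\rangle\Big|^2
&=\Big|\Big\langle\sum_n\alpha_nU^{-n}E(K)\delta,\varphi\Big\rangle\Big|^2\\
&\le\|\varphi\|^2\int_\T\Big|\sum_n\alpha_nz^{-n}\Big|^2\d\mu(z)
\le2\pi c\,\|\varphi\|^2\sum_n|\alpha_n|^2.
\end{align*}
Thus $\sum_n|\langle\delta,U^nE(K)\varphi\rangle|^2\le2\pi c\,\|\varphi\|^2$. Adding
this estimate for the two basis vectors at the site $x$, we get \eqref{eq_smooth}.
\end{proof}

%--------------------------------------------------------------------------------------
\section{Application to anisotropic quantum walks}\label{Sec_walks}
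%--------------------------------------------------------------------------------------

We return to the operator $U=SC$. Each end of the lattice is handled separately,
according to whether $z$ lies inside or outside the spectrum of the corresponding
operator $U_\star$.

%--------------------------------------------------------------------------------------
\subsection{Constant coins}\label{Sec_constant}
%--------------------------------------------------------------------------------------

Fix $\star\in\{\ell,{\rm r}\}$ and write
$$
C_\star=\omega\begin{pmatrix}a&b\\-\overline b&\overline a\end{pmatrix},
\qquad|\omega|=1,\quad|a|^2+|b|^2=1.
$$
For $z\in\T$, we use the abbreviation $\zeta:=\overline\omega z$.

\begin{Lemma}[Spectrum for a constant coin]\label{lemma_free}
We have $\sigma(U_\star)=\{z\in\T:|\im\zeta|\ge|b|\}$. If $b=0$, this set is $\T$. If
$b\ne0$, it has at most four boundary points, and its interior is
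$\{z\in\T:|\im\zeta|>|b|\}$. In particular, the interior is empty when $a=0$.
\end{Lemma}

\begin{proof}
The Fourier transform turns $\overline\omega U_\star$ into multiplication by the
continuous function $k\mapsto\overline\omega\diag(e^{ik},e^{-ik})C_\star$. This matrix
is unitary, with determinant $1$ and trace $2\re(ae^{ik})$, so its eigenvalues are the
points $\zeta\in\T$ with $\re\zeta=\re(ae^{ik})$. As $k$ varies, they fill the set
$|\re\zeta|\le|a|$, which is the set $|\im\zeta|\ge|b|$. The other claims follow.
\end{proof}

To each $u\in\H$ we associate the sequences
$$
w(x):=\begin{pmatrix}u^{(0)}(x-1)\\u^{(1)}(x)\end{pmatrix}
\quad\hbox{and}\quad
p(x):=|w(x)|+|w(x+1)|.
$$
Since $u(x)$ has components $w^{(0)}(x+1)$ and $w^{(1)}(x)$, and $\|w\|=\|u\|$, we have
\begin{equation}\label{eq_p}
|u(x)|\le p(x)\quad\hbox{and}\quad\|p\|_{\ell^2}\le2\|u\|.
\end{equation}
The next lemma contains the main computation of the paper.

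\begin{Lemma}[Energy estimate]\label{lemma_energy}
Let $I$ be a nonempty compact subset of the interior of $\sigma(U_\star)$. There is
$c_\star>0$ such that, for all $z\in I$, all $u\in\H$ and all half-lines $L\subset\Z$,
$$
\sup_{x\in L}p(x)^2\le c_\star\sum_{y\in L}|h(y)|\,p(y),
\quad\hbox{where}\quad h:=S^{-1}(U_\star-z)u.
$$
\end{Lemma}

\begin{proof}
(i) The two components of the identity $C_\star u-zS^{-1}u=h$ are
\begin{align*}
a\,w^{(0)}(x+1)+b\,w^{(1)}(x)-\zeta\,w^{(0)}(x)&=\overline\omega\,h^{(0)}(x),\\
-\overline b\,w^{(0)}(x+1)+\overline a\,w^{(1)}(x)-\zeta\,w^{(1)}(x+1)
&=\overline\omega\,h^{(1)}(x).
\end{align*}
Since $a\ne0$ by Lemma \ref{lemma_free}, we can solve them for $w(x+1)$. This gives
\begin{equation}\label{eq_transfer}
w(x+1)=Mw(x)+Rh(x),\quad
M:=\frac1a\begin{pmatrix}\zeta&-b\\-\overline b&\overline\zeta\end{pmatrix},\quad
R:=\frac{\overline\omega}a
\begin{pmatrix}1&0\\-\overline\zeta\,\overline b&-\overline\zeta a\end{pmatrix},
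\end{equation}
and $|R|\le\sqrt2/|a|$.

(ii) We exhibit a norm preserved by $M$. Write $\zeta=t+is$ with $t,s$ real. Set
$\gamma:=ib/s$ if $b\ne0$, and $\gamma:=0$ if $b=0$. By Lemma \ref{lemma_free} and
compactness, $|\gamma|\le1-\kappa$ for some $\kappa>0$ independent of $z\in I$. Let
$$
G:=\begin{pmatrix}1&\gamma\\\overline\gamma&1\end{pmatrix}
\quad\hbox{and}\quad
B:=\begin{pmatrix}1&\gamma\\-\overline\gamma&-1\end{pmatrix}=\diag(1,-1)\,G.
$$
Then $aM=t+isB$, $B^*G=GB$ and $B^2=1-|\gamma|^2$. Therefore
$$
|a|^2M^*GM=G(t-isB)(t+isB)=\big(t^2+s^2-|b|^2\big)G=|a|^2G.
$$
As $G$ has eigenvalues $1\pm|\gamma|$, the norm $|v|_G:=\langle v,Gv\rangle^{1/2}$ on
$\C^2$ satisfies
$$
|Mv|_G=|v|_G\quad\hbox{and}\quad\kappa|v|^2\le|v|_G^2\le2|v|^2.
$$

(iii) Set $\rho(x):=|w(x)|_G$. By \eqref{eq_transfer} and the triangle inequality,
$|\rho(y+1)-\rho(y)|\le|Rh(y)|_G\le2|h(y)|/|a|$. Since
$\rho(y+1)+\rho(y)\le\sqrt2\,p(y)$, it follows that
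$$
\big|\rho(y+1)^2-\rho(y)^2\big|\le\frac3{|a|}\,|h(y)|\,p(y).
$$
Now let $x\in L$. Because $\rho$ tends to $0$ at $\pm\infty$, each of $\rho(x)^2$ and
$\rho(x+1)^2$ is at most $\sum_{y\in L}|\rho(y+1)^2-\rho(y)^2|$, whichever way $L$
points. Finally $p(x)^2\le2\kappa^{-1}\big(\rho(x)^2+\rho(x+1)^2\big)$, so the claim
holds with $c_\star:=12/(\kappa|a|)$.
\end{proof}

%--------------------------------------------------------------------------------------
\subsection{A priori estimates for $U$}\label{Sec_estimates}
%--------------------------------------------------------------------------------------

We write $1_\Lambda$ for multiplication by the indicator function of a set
$\Lambda\subset\Z$, and we regard a single point of $\T$ as a closed arc.

\begin{Proposition}[A priori estimates]\label{prop_apriori}
Let $I\subset\T\setminus\tau(U)$ be a closed arc. There exist a set $\Lambda\subset\Z$,
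a finite rank projection $P=1_{[-N,N]}$ and a constant $c>0$ such that, for all
$z\in I$ and $u\in\H$,
\begin{align}
\|1_\Lambda u\|_\infty^2&\le c\,\|u\|\,\|(U-z)u\|,\label{eq_band}\\
\|1_{\Z\setminus\Lambda}u\|&\le c\,\big(\|(U-z)u\|+\|Pu\|\big).\label{eq_gap}
\end{align}
If $I$ meets neither $\sigma(U_\ell)$ nor $\sigma(U_{\rm r})$, one can take
$\Lambda=\varnothing$.
\end{Proposition}

\begin{proof}
For $N\ge1$, put
$$
L_\ell:=\{x\le-N\},\quad L_{\rm r}:=\{x\ge N\},\quad
\eta_\star:=\sum_{x\in L_\star}|C(x)-C_\star|.
$$
By Assumption \ref{ass_sum}, $\eta_\star\to0$ as $N\to\infty$. The arc $I$ is connected
and avoids $\partial\sigma(U_\star)$, so for each $\star$ one of the following two cases
occurs.

(i) \emph{The arc $I$ lies in the interior of $\sigma(U_\star)$.} Let
$f:=S^{-1}(U-z)u$. The vector $h$ of Lemma \ref{lemma_energy} equals $f+(C_\star-C)u$,
so $|h(y)|\le|f(y)|+|C(y)-C_\star|\,p(y)$ by \eqref{eq_p}. The finite number
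$q:=\sup_{x\in L_\star}p(x)$ therefore satisfies, by that lemma and the Cauchy--Schwarz
inequality,
$$
q^2\le2c_\star\|u\|\,\|f\|+c_\star\eta_\star q^2.
$$
The constant $c_\star$ does not depend on $N$. For $N$ large we have
$c_\star\eta_\star\le1/2$, and then
$$
\|1_{L_\star}u\|_\infty^2\le q^2\le4c_\star\|u\|\,\|(U-z)u\|.
$$

(ii) \emph{The arc $I$ is at distance $d_\star>0$ from $\sigma(U_\star)$.} Let
$\chi:=1_{L_\star}$. We have
$$
(U_\star-z)\chi u=\chi(U-z)u+(S\chi-\chi S)Cu+S(C_\star-C)\chi u.
$$
The vector $(S\chi-\chi S)Cu$ has at most two nonzero entries. Up to sign, they are the
two entries of $Cu$ that $S$ carries into or out of $L_\star$, and these sit at sites in
$[-N,N]$. Its norm is thus at most $\|PCu\|=\|Pu\|$, and
$$
d_\star\|\chi u\|\le\|(U_\star-z)\chi u\|
\le\|(U-z)u\|+\|Pu\|+\eta_\star\|\chi u\|.
$$
For $N$ large we have $\eta_\star\le d_\star/2$, and then
$\|\chi u\|\le2d_\star^{-1}\big(\|(U-z)u\|+\|Pu\|\big)$.

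Fix $N$ large enough for both ends, and let $\Lambda$ be the union of the half-lines
$L_\star$ that fall under case (i). This gives \eqref{eq_band}. The set
$\Z\setminus\Lambda$ is covered by $[-N,N]$ and the half-lines that fall under case
(ii), which gives \eqref{eq_gap}.
\end{proof}

Recall Weyl's criterion: $z\in\sigma_{\rm ess}(U)$ if and only if
$\|(U-z)u_n\|\to0$ for some orthonormal sequence $(u_n)$.

\begin{proof}[Proof of Theorem \ref{thm_essential}]
If $z\in\T$ belongs to neither $\sigma(U_\ell)$ nor $\sigma(U_{\rm r})$, then
\eqref{eq_gap} holds with $I=\{z\}$ and $\Lambda=\varnothing$. Any orthonormal sequence
satisfies $Pu_n\to0$, hence $\liminf_n\|(U-z)u_n\|\ge1/c$. So
$z\notin\sigma_{\rm ess}(U)$.

If $z\in\sigma(U_\star)$, there are finitely supported unit vectors $u_n$ with
$\|(U_\star-z)u_n\|\to0$. Since $U_\star$ commutes with translations, we may assume
that their supports are pairwise disjoint and tend to the end of $\Z$ labelled by
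$\star$. Then $(u_n)$ is orthonormal and $\|(U-U_\star)u_n\|\to0$. So
$z\in\sigma_{\rm ess}(U)$.
\end{proof}

%--------------------------------------------------------------------------------------
\subsection{Eigenvalues, smooth operators and absolute continuity}\label{Sec_spectrum}
%--------------------------------------------------------------------------------------

\begin{Lemma}[Eigenvalues]\label{lemma_eigen}
A compact set $K\subset\T\setminus\tau(U)$ contains only finitely many eigenvalues of
$U$, counted with multiplicity. In particular, $\Omega$ is open and $\T\setminus\Omega$
is countable.
\end{Lemma}

\begin{proof}
Finitely many closed arcs $I\subset\T\setminus\tau(U)$ cover $K$, so it is enough to
consider one of them. Let $u_1,\ldots,u_k$ be orthonormal eigenvectors with eigenvalues
in $I$. Then $1_\Lambda u_j=0$ by \eqref{eq_band}, and so $1\le c\,\|Pu_j\|$ by
\eqref{eq_gap}. Bessel's inequality now gives
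$k\le c^2\sum_j\|Pu_j\|^2\le c^2\rank P$. The last claim follows because $\tau(U)$ is
finite.
\end{proof}

\begin{Proposition}[Main inequality]\label{prop_main}
For each compact $K\subset\Omega$, there is a constant $c$ such that \eqref{eq_main}
holds for all $z\in K$ and $u\in\H$.
\end{Proposition}

\begin{proof}
Since $\Omega$ is open, we may assume that $K$ is a closed arc, and apply Proposition
\ref{prop_apriori} to it. If the claim fails, there are $z_n\in K$ and $u_n\in\H$ such
that $f_n:=(U-z_n)u_n$ satisfies
$$
\|u_n\|_\infty=1\quad\hbox{and}\quad\|u_n\|\,\|f_n\|\to0.
$$
As $\|u_n\|\ge1$, we also have $\|f_n\|\to0$. After passing to a subsequence,
$z_n\to z\in K$ and $u_n$ converges pointwise to some $u:\Z\to\C^2$. In particular,
$Pu_n\to Pu$ in norm.

By \eqref{eq_band}, $u$ vanishes on $\Lambda$. By \eqref{eq_gap} and Fatou's lemma, $u$
is square-summable on $\Z\setminus\Lambda$. So $u\in\H$. Moreover $Uu=zu$, because
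$(Uu_n)(x)$ involves only $u_n(x\pm1)$. Since $z$ is not an eigenvalue, $u=0$. Hence
$\|Pu_n\|\to0$, and \eqref{eq_band} and \eqref{eq_gap} give
$$
1=\|u_n\|_\infty\le\|1_\Lambda u_n\|_\infty+\|1_{\Z\setminus\Lambda}u_n\|\to0,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
The set $\Omega$ is open by Lemma \ref{lemma_eigen}, and \eqref{eq_smooth} follows from
Proposition \ref{prop_main} and Lemma \ref{lemma_smooth}. For $T$ as in the statement,
we deduce that
$$
\sum_{n\in\Z}\|TU^nE(K)\varphi\|_\G^2
\le{\rm Const.}\;c_K\|\varphi\|^2\sum_{x\in\Z}(1+x^2)^{-s},
$$
and the last sum is finite because $s>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}]
The claim on eigenvalues is Lemma \ref{lemma_eigen}. The open set $\Omega$ is a
countable union of compact sets, so Proposition \ref{prop_main} and Lemma
\ref{lemma_smooth} show that $E(\Omega)\H\subset\H_{\rm ac}(U)$. The countable set
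$\T\setminus\Omega$ carries no continuous measure. Hence $U$ has no singular continuous
spectrum.
\end{proof}

%--------------------------------------------------------------------------------------
\end{document}
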